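\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools,mathrsfs}
\usepackage{microtype,geometry,enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\com}{\mathscr{C}}
\DeclareMathOperator{\ev}{ev}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{observation}[proposition]{Observation}
\newtheorem{assert}[proposition]{Assertion}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\BQ}{\mathbf{Q}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Weighted Caterpillars and Proper Lobsters]{Weighted Caterpillars and
Stanley's Isomorphism Conjecture for Proper Lobsters}
\author{Claude}
\date{Autonomous unpublished manuscript}


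\begin{abstract}
We pursue the question, raised by Loebl and Sereni, of how much of a weighted tree
can be read off from its Potts partition function. We prove that the chromatic
symmetric function distinguishes every proper lobster from all other trees. These are
the trees obtained from a caterpillar by attaching an arbitrary positive number of
leaves to each vertex, so the result extends the theorem of Loebl and Sereni on
caterpillars to arbitrary vertex weights. We also obtain a sharp bound on the spread of
the weights under which the $W$-polynomial alone determines a weighted caterpillar.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Cut a tree along a set of edges and write down the orders of the pieces. Doing this
for every set of edges produces a multiset of integer partitions, and Stanley's
isomorphism conjecture asserts that this multiset determines the tree.

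The unweighted problem already contains a weighted one. A tree with at least three
vertices is \emph{proper} if every vertex is a leaf or has a leaf as a neighbour. The
\emph{core} of a proper tree is what remains when its leaves are deleted, each
remaining vertex being weighted by the number of leaves it has lost. A proper tree is
thus the same thing as a tree with positive integer weights. A natural way to measure
progress on the conjecture is to ask for which shapes of the core it is known to hold
\emph{whatever the weights}.

Recall that a tree is a \emph{caterpillar} if its vertices of degree at least two lie
on a path, and a \emph{lobster} if deleting its leaves yields a caterpillar. Proper
lobsters are the proper trees whose core is a weighted caterpillar.

\subsection{State of the Art.}\label{sub.start}
The conjecture has been established for spiders~\cite{MMW08}, for
$2$-spiders~\cite{HC20}, for trees with two vertices of degree at least
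three~\cite{WYZ24}, for proper $q$-caterpillars~\cite{ANRS24}, for trees of diameter at
most five~\cite{GOT25} and for trees with at most $29$ vertices~\cite{HJ19}. Loebl and
Sereni~\cite{LS19} settled the case of caterpillars. In the same paper they advocated
the study of weighted trees, and showed that the $W$-polynomial separates the members
of what they call a good family.

Orellana and Tomba~\cite{OT26} showed that it suffices to prove the conjecture for
proper trees, and indeed for those whose core has constant weights; see
also~\cite{Awa26}. When the weights vary, less is known. Aliste-Prieto and
Zamora~\cite{AZ14} dealt with cores that are paths. Aliste-Prieto, de Mier, Orellana
and Zamora~\cite{ADOZ23} formulated the reconstruction of weighted cores as a
programme, and carried it out for stars and double stars. As far as we know, these are
the only shapes for which arbitrary weights have been handled. Zeng~\cite{Zen26} and
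Awan~\cite{Awa26} allow any shape, but require that the weight of each non-leaf vertex
of the core occurs nowhere else.

\subsection{Main Contribution.}\label{sub.main}
We prove the conjecture for all proper lobsters, that is, for all caterpillar cores
with arbitrary weights. This contains the results of~\cite{AZ14} and~\cite{ADOZ23} just
mentioned, and the case of constant weights gives the uniqueness theorem for
caterpillars of~\cite{LS19}. Our proof uses none of these results.

The method is different as well. Instead of extracting coefficients one shape at a
time, we expand the partition function around a point where every subtree of the core
with at least two vertices has partition function zero, while single vertices do not.
The second-order term is then an explicit sum over the edges of the spine, which we
decode. The conjecture for general trees is not settled here, and neither is the case
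of lobsters that are not proper.

\section{Motivation}\label{s.mot}
We recall the polynomials involved and their link with the Potts model, and then state
our results. We identify a subtree with its vertex set and write $\abs{K}$ for its
order.

\subsection{The Conjectures of Stanley and of Noble and Welsh.}\label{sub.conj}
A \emph{weighted tree} is a tree $C=(V,E)$ with a function $\ell\colon V\to\mathbf{Z}^+$;
isomorphisms are required to preserve $\ell$. For $K\subseteq V$ put
$\ell(K)\coloneqq\sum_{v\in K}\ell(v)$, and for $A\subseteq E$ let $\com(A)$ be the set
of components of $(V,A)$. For trees, the $W$-polynomial of Noble and
Welsh~\cite{NW99} is
\[
W_C\coloneqq\sum_{A\subseteq E}\;\prod_{K\in\com(A)}p_{\ell(K)},
\]
where $p_1,p_2,\dotsc$ are indeterminates. The $U$-polynomial $U_T$ of an unweighted
tree $T$ is obtained by giving weight $1$ to each vertex.

If $p_k$ is read as the $k$th power sum, then Stanley's chromatic symmetric function
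is $X_T=(-1)^{\abs{T}}U_T(-p_1,-p_2,\dotsc)$, by~\cite[Theorem~2.5]{Sta95}. So $X_T$ and
$U_T$ carry the same information, and the conjecture says that either of them
determines $T$.

\subsection{Weighted Trees.}\label{sub.weighted}
The analogous statement for $W$ is false, even for paths; the coincidences among
weighted paths are described by the theorem of Billera, Thomas and van
Willigenburg~\cite{BTW06} on ribbon Schur functions. The same mechanism shows that, for
caterpillars, $W$ need not even determine the underlying unweighted tree.

Indeed, take three disjoint paths $a_ib_ic_i$, for $i\in\{1,2,3\}$, with all weights
equal to $\mu$, and add the edges $e=b_1a_2$ and $f=b_2a_3$. Let $C_e$ and $C_f$ be
obtained by contracting $e$ and $f$, respectively, the merged vertex receiving weight
$2\mu$. Then $C_e/f=C_f/e$, and the weighted forests $C_e-f$ and $C_f-e$ are isomorphic.
Splitting the sum that defines $W$ according to whether $A$ contains the remaining
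added edge, we get $W_{C_e}=W_{C_f}$. Both trees are caterpillars, but the two vertices
of degree three are adjacent in $C_e$ and not in $C_f$.

The natural remedy is to record the order of each piece along with its weight:
\[
M_C\coloneqq\sum_{A\subseteq E}\;\prod_{K\in\com(A)}p_{\abs{K},\ell(K)}.
\]
Up to notation, this is the $M$-polynomial of~\cite{ADOZ23}, where the problem of
reconstructing weighted trees from it is posed.

\subsection{The Potts Model.}\label{sub.potts}
Let $s$ be an indeterminate and let $R$ be a field containing $\BQ(s)$. For $K\subseteq V$
set $h_K(y)\coloneqq(y-s)^{\abs{K}}y^{\ell(K)}$. Given an $R$-linear map
$\varphi\colon R[y]\to R$, define
\[
Z_C(\varphi)\coloneqq\sum_{A\subseteq E}\;\prod_{K\in\com(A)}\varphi(h_K).
\]
Write $\ev_x$ for evaluation at $y=x$. If $\varphi=\sum_{i=1}^q a_i\ev_{x_i}$ with all
$a_i$ non-zero, then
\[
Z_C(\varphi)=\sum_{\chi\colon V\to\{1,\dotsc,q\}}\;
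\prod_{v\in V}a_{\chi(v)}h_{\{v\}}(x_{\chi(v)})
\prod_{\substack{uv\in E\\ \chi(u)=\chi(v)}}\Bigl(1+\frac{1}{a_{\chi(v)}}\Bigr).
\]
This is the partition function of a $q$-state Potts model in which the magnetic field
depends on the weights and the coupling depends on the spin. A spin with $a_i=-1$
cannot be shared by adjacent vertices. We shall perturb the model that has one such
spin and no other.

\subsection{Main Results.}\label{sub.mres}
\begin{theorem}\label{thm.main}
Let $T$ be a proper lobster. Every tree with the same $U$-polynomial as $T$, or
equivalently with the same chromatic symmetric function, is isomorphic to $T$.
\end{theorem}

\begin{theorem}\label{thm.weighted}
Let $C$ be a weighted caterpillar and let $C'$ be any weighted tree.
\begin{enumerate}[label=(\arabic*)]
\item\label{it.M} If $M_C=M_{C'}$, then $C$ and $C'$ are isomorphic.
\item\label{it.W} Let $\mu$ be the least weight in $C$ and suppose that
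$\sum_{v\in V(C)}(\ell(v)-\mu)<\mu$. If $W_C=W_{C'}$, then $C$ and $C'$ are isomorphic.
\end{enumerate}
\end{theorem}

Taking $\ell\equiv1$ in~\ref{it.W} gives Stanley's conjecture for caterpillars. The
example of Subsection~\ref{sub.weighted} shows that, for every $\mu$, the strict
inequality in~\ref{it.W} cannot be replaced by a weak one.

\section{The Structure of the Proofs}\label{sec:structure}
After three observations we state two propositions and derive both theorems from them.
The propositions are proved in Sections~\ref{sec:orient} and~\ref{sec:sides}.

The first observation is a form of the expansion of $X_T$ in terms of the core given
in~\cite[Corollary~5.11]{ADOZ23}. It is here that properness is essential: it makes $s$
independent of $\varphi$.

\begin{observation}\label{o.Z}
Let $T$ be a proper tree with core $C$. Then $Z_C(\varphi)$ is obtained from $U_T$ by a
substitution that depends only on $\varphi$.
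\end{observation}
\begin{proof}
Choosing first the edges of $C$ and then the edges incident with leaves of $T$, we find
\begin{equation}\label{e.core}
U_T=\sum_{A\subseteq E(C)}\;\prod_{K\in\com(A)}\;
\sum_{j=0}^{\ell(K)}\binom{\ell(K)}{j}p_{\abs{K}+j}\,p_1^{\ell(K)-j}.
\end{equation}
There is a linear map $\psi\colon R[y]\to R$ that agrees with $\varphi$ on the multiples
of $y(y-s)$ and satisfies $\psi(y-s)=s$. Substitute $p_k=\psi((y-s)^k)$, so that $p_1=s$.
By the binomial theorem the innermost sum becomes $\psi(h_K)$. This equals
$\varphi(h_K)$, because $\abs{K}\ge1$ and $\ell(K)\ge1$.
\end{proof}

For a weighted tree $Q$ we have $Z_Q(a\ev_1)=a(1+a)^{\abs{Q}-1}(1-s)^{\abs{Q}}$.
Consequently, the coefficient of $\varepsilon_1\dotsm\varepsilon_r$ in
$Z_C(a\ev_1+\varepsilon_1\ev_{x_1}+\dotsb+\varepsilon_r\ev_{x_r})$ is
\begin{equation}\label{e.pert}
\sum_{(K_1,\dotsc,K_r)}h_{K_1}(x_1)\dotsm h_{K_r}(x_r)
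\prod_{Q}a(1+a)^{\abs{Q}-1}(1-s)^{\abs{Q}}.
\end{equation}
Here the sum is over sequences of pairwise disjoint non-empty subtrees of $C$, and $Q$
runs over the components of $C-K_1-\dotsb-K_r$. We only need $r=1$ and $r=2$.

Let $\partial K$ be the number of edges with exactly one end in $K$. Summing over all
non-empty subtrees, set
\[
S_C(z,y,u)\coloneqq\sum_{K}z^{\abs{K}}y^{\ell(K)}u^{\partial K}.
\]
This is a weighted version of the subtree polynomial of Chaudhary and
Gordon~\cite{CG91}. The next observation is the counterpart of the theorem of Martin,
Morin and Wagner~\cite{MMW08} that $X_T$ determines the subtree polynomial of $T$.

\begin{observation}\label{o.S}
Let $T$ be a proper tree with core $C$. Then $U_T$ determines $S_C$.
\end{observation}
\begin{proof}
The order $n$ of $T$ is known, and the coefficient of $p_1p_{n-1}$ is its number of
leaves, so $\abs{C}$ is known. Let $a$ and $x$ be indeterminates and put
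$\lambda\coloneqq(1+a)(1-s)$. Since $C-K$ has $\partial K$ components,
expression~\eqref{e.pert} with $r=1$ and $x_1=x$ equals
\[
\lambda^{\abs{C}}\,S_C\Bigl(\frac{x-s}{\lambda},\,x,\,\frac{a}{1+a}\Bigr).
\]
The three arguments are algebraically independent over $\BQ$.
\end{proof}

In particular, the coefficient of $z$ in $S_C$ gives the multiset of pairs
$(\ell(v),\deg_C(v))$.

\begin{observation}\label{o.rec}
If $T$ is a proper lobster and $T'$ is a tree with $U_{T'}=U_T$, then $T'$ is a proper
lobster.
\end{observation}
\begin{proof}
The two trees have the same order and the same number $N$ of non-leaf vertices.
Grouping each non-leaf vertex of $T$ with the leaves adjacent to it shows that $U_T$ has
a monomial with $N$ factors, none of them $p_1$. So $T'$ has a partition into $N$
subtrees of order at least two. Each part contains a non-leaf vertex of $T'$, hence
exactly one, and this vertex is adjacent to a leaf. Thus $T'$ is proper.

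By Observation~\ref{o.S} the two cores have the same degree sequence. They also have the
same diameter, namely that of $T$ minus two, because $X_T$ determines the number of paths
of each length in $T$~\cite{MMW08}. Finally, a tree with at least two vertices is a
caterpillar if and only if its diameter is one more than its number of non-leaf
vertices.
\end{proof}

Let $C$ be a weighted caterpillar. Its vertices of degree at least two form a path
$v_1\dotso v_m$, the \emph{spine}. To avoid confusion with the leaves of $T$, we call the
leaves of $C$ its \emph{legs}. Suppose that $m\ge2$, and note that both $v_1$ and $v_m$
carry at least one leg.

\begin{definition}\label{def.side}
For $1\le i\le m-1$, the two \emph{sides} of $C$ of length $i$ are the sets
$\{v_1,\dotsc,v_i\}$ and $\{v_{m-i+1},\dotsc,v_m\}$. For a set $d$ of spine vertices, let
$n_k(d)$ be the number of legs of weight $k$ that have their neighbour in $d$. The
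\emph{content} of $d$ is the sequence $(\abs{d},\ell(d),n_1(d),n_2(d),\dotsc)$.
\end{definition}

In the next two propositions, $T$ and $T'$ are proper lobsters with $U_T=U_{T'}$, their
cores are $C$ and $C'$, and the spine of $C$ has $m\ge2$ vertices. By
Observation~\ref{o.S} the spines of $C$ and $C'$ have the same content, and in particular
the same order.

\begin{proposition}\label{p.sides}
For each $i\in\{1,\dotsc,m-1\}$, the unordered pair formed by the contents of the two
sides of length $i$ is the same in $C$ as in $C'$.
\end{proposition}

This does not say which content belongs to which end of the spine, and the answer might
vary with $i$. The polynomial $S_C$ rules that out.

\begin{proposition}\label{p.orient}
If the conclusion of Proposition~\ref{p.sides} holds, then $C$ and $C'$ are isomorphic.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Let $T'$ be a tree with $U_{T'}=U_T$. By Observation~\ref{o.rec} it is a proper lobster,
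and it is enough to show that the cores $C$ and $C'$ are isomorphic. They have the same
multiset of pairs $(\ell(v),\deg(v))$. If $C$ has at most one vertex of degree at least
two, this multiset determines it. Otherwise we apply Propositions~\ref{p.sides}
and~\ref{p.orient}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.weighted}]
In both cases the monomial with the most factors shows that $C$ and $C'$ have the same
multiset of weights. We may therefore assume that they have at least two vertices, so
that they are the cores of proper trees $T$ and $T'$. If $M_C=M_{C'}$, then $U_T=U_{T'}$
by~\eqref{e.core}, and Theorem~\ref{thm.main} yields~\ref{it.M}. Under the hypothesis
of~\ref{it.W}, every subtree $K$ of $C$ or of $C'$ satisfies
$\abs{K}=\lfloor\ell(K)/\mu\rfloor$. Hence $W_C=W_{C'}$ implies $M_C=M_{C'}$.
\end{proof}

\section{Orienting the Sides}\label{sec:orient}
The problem of this section resembles the reconstruction of a string from the
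compositions of its substrings, studied with generating polynomials by Acharya, Das,
Milenkovic, Orlitsky and Pan~\cite{ADMOP15}. Some input besides subtree counts is needed,
since Eisenstat and Gordon~\cite{EG06} found non-isomorphic caterpillars with the same
subtree polynomial.

\begin{proof}[Proof of Proposition~\ref{p.orient}]
To a set $d$ of spine vertices associate the polynomial
\[
\langle d\rangle\coloneqq z^{\abs{d}}y^{\ell(d)}\prod_{k\ge1}(zy^k+u)^{n_k(d)}.
\]
By unique factorisation it determines the content of $d$. Put
$A_i\coloneqq\langle\{v_1,\dotsc,v_i\}\rangle$ and
$B_i\coloneqq\langle\{v_{m-i+1},\dotsc,v_m\}\rangle$, and define $A'_i$ and $B'_i$
likewise for $C'$. Let $\Pi$ be the polynomial associated with the whole spine, which is
the same for $C$ and $C'$. By hypothesis $\{A_i,B_i\}=\{A'_i,B'_i\}$ for $1\le i\le m-1$.

A subtree of $C$ is either a single leg, or an interval of the spine together with some
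of the legs attached to it. Hence
\[
S_C=\sum_{\text{legs }e}zy^{\ell(e)}u+\Pi+u\sum_{i=1}^{m-1}(A_i+B_i)
+u^2\,\Pi\sum_{i+j<m}\frac{1}{A_iB_j},
\]
where $i$ and $j$ are positive. We have $S_C=S_{C'}$, and the first three terms agree for
$C$ and $C'$, so the last sum agrees too. With $\beta_i\coloneqq1/A_i+1/B_i$ and
$\delta_i\coloneqq1/A_i-1/B_i$, the symmetry of the range gives
\[
4\sum_{i+j<m}\frac{1}{A_iB_j}=\sum_{i+j<m}(\beta_i\beta_j-\delta_i\delta_j).
\]
Split the indices $i$ with $A_i\ne B_i$ into the set $I$ of those with $A'_i=A_i$ and the
set $J$ of those with $A'_i=B_i$. Passing from $C$ to $C'$ changes the sign of $\delta_j$
for $j\in J$ and changes nothing else. Therefore
\begin{equation}\label{e.cross}
\sum_{\substack{i\in I,\ j\in J\\ i+j<m}}\delta_i\delta_j=0.
\end{equation}

Suppose that $I$ and $J$ are both non-empty, with least elements $i_0$ and $j_0$. Since
$A_iB_{m-i}=\Pi=A'_iB'_{m-i}$, each of the two sets is invariant under $i\mapsto m-i$. So
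$i_0$ and $j_0$ are distinct and at most $m/2$, and $\delta_{i_0}\delta_{j_0}$ is one of
the terms of~\eqref{e.cross}.

Substitute $u=tz$ with a new indeterminate $t$. Then $\langle d\rangle$ becomes a
monomial in $z$, with coefficient in $\BQ(y,t)$, of degree $\abs{d}+\sum_kn_k(d)$. For
$i\in I\cup J$ it follows that $\delta_i$ is a non-zero Laurent polynomial in $z$ whose
highest exponent is $-\min(\deg_zA_i,\deg_zB_i)$. This quantity is strictly decreasing
in $i$. Thus $\delta_{i_0}\delta_{j_0}$ has larger degree than every other term
of~\eqref{e.cross}, a contradiction.

Hence $I$ or $J$ is empty. After reversing the spine of $C'$ if necessary, we have
$A'_i=A_i$ for all $i$. The successive quotients of $1,A_1,\dotsc,A_{m-1},\Pi$ give the
weight of each spine vertex and the weights of its legs, so $C$ and $C'$ are isomorphic.
\end{proof}

\section{Recovering the Sides}\label{sec:sides}
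We prove Proposition~\ref{p.sides} in two steps. First we extract from $U_T$ a sum with
one term for each side. Then we show that this sum determines its terms.

\subsection{A Sum over the Sides.}
Let $s$, $w$ and $x$ be indeterminates and set
\[
\xi\coloneqq\frac{w-s}{1-s},\qquad X\coloneqq\frac{x-s}{w-s},\qquad Y\coloneqq\frac{x}{w}.
\]
Then $s=(w-\xi)/(1-\xi)$, so $\BQ(s,w)=\BQ(\xi,w)$. We view $X$ and $Y$ as polynomials of
degree one in $x$ over this field; their roots are $s$ and $0$. For every positive
integer $k$ put
\[
q_k\coloneqq\xi w^k,\qquad
\gamma_k\coloneqq\frac{1-XY^kq_k}{1-q_k},\qquad
t_k\coloneqq1-\frac{1}{q_k}.
\]
We also use the conventions $t_\infty\coloneqq1$ and $w^{-\infty}\coloneqq0$. A direct
computation shows that
\begin{equation}\label{e.tele}
t_k(1-\gamma_k)=1-XY^k.
\end{equation}

Each side $d$ is \emph{followed} by a unique spine vertex, the one outside $d$ that has a
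neighbour in $d$. Let $\tau(d)$ be the weight of this vertex if it has no legs, and let
$\tau(d)\coloneqq\infty$ otherwise. Define
\[
\theta(d)\coloneqq t_{\tau(d)}\,X^{\abs{d}}\,Y^{\ell(d)}\prod_{k\ge1}\gamma_k^{n_k(d)}
\qquad\text{and}\qquad
\Theta_C\coloneqq\sum_{\text{sides }d\text{ of }C}\theta(d).
\]

\begin{observation}\label{o.kernel}
In the setting of Proposition~\ref{p.sides}, we have $\Theta_C=\Theta_{C'}$.
\end{observation}
\begin{proof}
Take $a=-1$, $r=2$ and $(x_1,x_2)=(x,w)$ in~\eqref{e.pert}. A component $Q$ then
contributes $c\coloneqq s-1$ if it is a single vertex, and $0$ otherwise. By
Observation~\ref{o.Z}, the polynomial $U_T$ determines
\[
H\coloneqq\sum_{(K_1,K_2)}h_{K_1}(x)\,h_{K_2}(w)\,c^{\abs{C}-\abs{K_1}-\abs{K_2}},
\]
the sum being over the pairs of disjoint subtrees that leave an independent set of
vertices uncovered.

Write $h_k(y)\coloneqq(y-s)y^k$ and $G_k(y)\coloneqq h_k(y)+c$. The factor $G_k$ accounts
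for a leg of weight $k$ that either joins the subtree containing its neighbour or stays
uncovered. For a set $d$ of spine vertices put
$L_d(y)\coloneqq(y-s)^{\abs{d}}y^{\ell(d)}\prod_kG_k(y)^{n_k(d)}$, and write $L(y)$ when
$d$ is the whole spine. Note that $L$ is known, and that
\begin{equation}\label{e.G}
h_k(w)=-cq_k,\qquad G_k(w)=c(1-q_k),\qquad G_k(x)=\gamma_kG_k(w),\qquad G_k(1)=0.
\end{equation}

As $C$ has no cycles, an uncovered vertex has at most one neighbour in each of $K_1$ and
$K_2$. So an uncovered spine vertex has degree two, with one neighbour in each, and
there is at most one such vertex. Since $m\ge2$, at least one of $K_1$ and $K_2$ meets
the spine. A subtree that avoids the spine is a single leg. The pairs are therefore of
three kinds.

\begin{enumerate}[label=(\alph*)]
\item One subtree is a leg and the other contains the spine. A leg of weight $k$
contributes $h_k(x)L(w)/G_k(w)$, plus the same expression with $x$ and $w$ exchanged.

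\item One subtree is a leg, of weight $k$, and a spine vertex, of weight $j$, is
uncovered. This vertex has degree two and is adjacent to the leg, so it is an end of the
spine with exactly one leg. Such an end contributes
$c\,h_k(x)L(w)/(h_j(w)G_k(w))$, plus the same expression with $x$ and $w$ exchanged.

\item Both subtrees meet the spine. An uncovered spine vertex then has no legs. So $K_1$
meets the spine in a side $d$, and $K_2$ contains all other spine vertices, except
possibly the one following $d$ when $\tau(d)$ is finite. By~\eqref{e.G} the side $d$
contributes $t_{\tau(d)}L_d(x)L(w)/L_d(w)=L(w)\theta(d)$.
\end{enumerate}

The total contribution of~(a) depends only on the content of the spine. Subtract it
from $H$ and set $x=1$. Both ends of the spine carry a leg and $G_k(1)=0$, so the terms
in~(c) and the exchanged terms in~(b) vanish. What remains is a known non-zero multiple
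of
\[
\sum\frac{w^{-j}}{1-\xi w^k},
\]
summed over the ends of the spine with exactly one leg. The functions $1/(1-\xi w^k)$ are
linearly independent over $\BQ(w)$, so this sum determines the multiset of pairs $(j,k)$.
Hence the contribution of~(b) is known too, and so is that of~(c), which is
$L(w)\Theta_C$.
\end{proof}

\subsection{Decoding the Sum.}
The \emph{type} of a side $d$ consists of its content and of $\tau(d)$. We prove that
for each $i$ the unordered pair of types of the sides of length $i$ is the same in $C$ as
in $C'$. This implies Proposition~\ref{p.sides}.

Suppose not, and fix the least $i$ for which it fails. The shorter sides cancel from
$\Theta_C=\Theta_{C'}$, leaving
\begin{equation}\label{e.main}
\sum_{\substack{d\text{ side of }C\\ \abs{d}\ge i}}\theta(d)
=\sum_{\substack{d\text{ side of }C'\\ \abs{d}\ge i}}\theta(d).
\end{equation}
Let $d_1,d_2$ be the sides of length $i$ of $C$, and $d_3,d_4$ those of $C'$. Every longer
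side starts at the same end as exactly one $d_j$; we say that it \emph{extends} $d_j$.
We expand~\eqref{e.main} at $x=s$ and then at $x=0$. This leaves only one possible
configuration, which a second expansion at $x=s$ excludes.

Let $Y_0\coloneqq s/w=(1-\xi/w)/(1-\xi)$ be the value of $Y$ at $x=s$. For
$j\in\{1,2,3,4\}$ put
\[
Q_j\coloneqq\prod_{k\ge1}(1-q_k)^{-n_k(d_j)},\qquad
P_j\coloneqq Y_0^{\ell(d_j)}Q_j,\qquad
E_j\coloneqq\ell(d_j)\Bigl(1-\frac1w\Bigr)+\sum_{k\ge1}n_k(d_j)w^k.
\]
We expand elements of $\BQ(\xi,w)$ as Laurent series in $\xi$ over $\BQ(w)$. Then
$P_j=1+E_j\xi+O(\xi^2)$ and $t_k=1-w^{-k}\xi^{-1}$. The map sending
$(\ell(d_j),n_1(d_j),n_2(d_j),\dotsc)$ to $E_j$ is linear and injective. In particular,
each of $E_j$ and $P_j$ determines the content of $d_j$.

\begin{assert}\label{as:1}
After exchanging $d_1$ with $d_2$ and $d_3$ with $d_4$ as needed, there are positive
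integers $\sigma<\rho$ such that $\tau(d_1)=\tau(d_3)=\sigma$ and
$\tau(d_2)=\tau(d_4)=\rho$. Moreover $P_1\ne P_3$, $P_2\ne P_4$, and
\begin{equation}\label{e.four}
t_\sigma(P_1-P_3)=t_\rho(P_4-P_2),\qquad
E_4-E_2=w^{\rho-\sigma}(E_1-E_3).
\end{equation}
\end{assert}
\begin{proof}
Divide~\eqref{e.main} by $X^i$ and set $x=s$. This gives
\[
t_{\tau(d_1)}P_1+t_{\tau(d_2)}P_2=t_{\tau(d_3)}P_3+t_{\tau(d_4)}P_4.
\]
The coefficient of $\xi^{-1}$ shows that the values of $\tau$ on the two sides of this
equation form the same multiset. So we may assume that $\tau(d_1)=\tau(d_3)=\sigma$ and
$\tau(d_2)=\tau(d_4)=\rho$ with $\sigma\le\rho\le\infty$, and the first equation
of~\eqref{e.four} holds. If one of its two differences vanished, so would the other, and
the types would agree. Hence both are non-zero, and both have order exactly one in $\xi$.

If $\sigma=\rho$, then $P_1+P_2=P_3+P_4$. Thus $E_1+E_2=E_3+E_4$, which by injectivity
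gives $P_1P_2=P_3P_4$. Two pairs with the same sum and the same product coincide, so the
types agree, a contradiction. If $\sigma<\rho=\infty$, then $t_\sigma(P_1-P_3)$ has order
zero in $\xi$ while $t_\rho(P_4-P_2)$ has order one, again a contradiction. So
$\sigma<\rho<\infty$, and comparing constant terms gives the second equation.
\end{proof}

\begin{assert}\label{as:2}
The four weights $\ell(d_j)$ are equal.
\end{assert}
\begin{proof}
Let $\ell_0$ be the least of them and let $J$ be the set of indices attaining it. Weights
are positive, so every side of length greater than $i$ has weight greater than $\ell_0$.
Dividing~\eqref{e.main} by $X^iY^{\ell_0}$ and setting $x=0$, we obtain
\[
\sum_{j\in J\cap\{1,2\}}t_{\tau(d_j)}Q_j=\sum_{j\in J\cap\{3,4\}}t_{\tau(d_j)}Q_j.
\]
As $\sigma$ and $\rho$ are finite and distinct, the coefficient of $\xi^{-1}$ shows that
$J$ is $\{1,3\}$, $\{2,4\}$ or $\{1,2,3,4\}$. The first two cases would give $P_1=P_3$ and
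$P_2=P_4$, respectively.
\end{proof}

We keep the notation $\ell_0$ for the common weight. Now $P_j=Y_0^{\ell_0}Q_j$, so
$Q_1\ne Q_3$, and $E_1-E_3=\sum_k(n_k(d_1)-n_k(d_3))w^k$.

\begin{assert}\label{as:3}
After exchanging $C$ and $C'$ if necessary, $d_1$ and $d_4$ have the same content. The
content of $d_3$ is obtained from it by adding one leg of weight $\sigma$, and that of
$d_2$ by adding one leg of weight $\rho$.
\end{assert}
\begin{proof}
Let $\kappa$ be the least positive integer $k$ such that $k=\sigma$ or the four numbers
$n_k(d_j)$ are not all equal. Put $\nu_j\coloneqq n_\kappa(d_j)-n_\kappa(d_2)$. The
polynomial $E_1-E_3$ is divisible by $w^\kappa$, so $E_4-E_2$ is divisible by
$w^{\kappa+1}$ by~\eqref{e.four}. Hence $\nu_2=\nu_4=0$.

Divide~\eqref{e.main} by $X^iY^{\ell_0}\prod_{k\le\kappa}(1-XY^kq_k)^{n_k(d_2)}$ and expand
at $x=0$ in powers of $Y$. Writing $X_0\ne0$ for the value of $X$ at $x=0$, the term of
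$d_j$ becomes
\[
t_{\tau(d_j)}Q_j\bigl(1-\nu_jX_0q_\kappa Y^\kappa\bigr)+O(Y^{\kappa+1}).
\]
For $j\in\{1,3\}$, the vertex following $d_j$ has weight $\sigma$ and no legs. It is
therefore not an end of the spine, and adding it to $d_j$ yields a side. If $\tau_j$ is
the value of $\tau$ on this side, its term becomes
$t_{\tau_j}Q_jX_0Y^\sigma+O(Y^{\sigma+1})$. All remaining terms are $O(Y^{\sigma+1})$,
because $\rho>\sigma$. The coefficient of $Y^\kappa$ thus gives
\begin{equation}\label{e.second}
q_\kappa t_\sigma(\nu_1Q_1-\nu_3Q_3)=
\begin{cases}
0&\text{if }\kappa<\sigma,\\
t_{\tau_1}Q_1-t_{\tau_3}Q_3&\text{if }\kappa=\sigma.
\end{cases}
\end{equation}

If $\kappa<\sigma$, then $\nu_1Q_1=\nu_3Q_3$, and setting $\xi=0$ gives $\nu_1=\nu_3$. This
number is non-zero by the choice of $\kappa$, so $Q_1=Q_3$, a contradiction. Hence
$\kappa=\sigma$. Since $q_\sigma t_\sigma=q_\sigma-1$, the left side of~\eqref{e.second} has
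no pole at $\xi=0$. It follows that $\tau_1=\tau_3$, and that
\begin{equation}\label{e.third}
Q_1\bigl(t_{\tau_1}+\nu_1(1-q_\sigma)\bigr)=Q_3\bigl(t_{\tau_1}+\nu_3(1-q_\sigma)\bigr).
\end{equation}
The two brackets are non-zero and $Q_1\ne Q_3$, so $\nu_1\ne\nu_3$. The constant terms
of~\eqref{e.third} give $w^{-\tau_1}(E_1-E_3)=\nu_1-\nu_3$. Thus $\tau_1$ is finite and
$E_1-E_3=(\nu_1-\nu_3)w^{\tau_1}$. But the coefficient of $w^\sigma$ in $E_1-E_3$ is
$\nu_1-\nu_3\ne0$, so $\tau_1=\sigma$.

We now know that $Q_1(1-q_\sigma)^{\nu_1}=Q_3(1-q_\sigma)^{\nu_3}$. Moreover
$t_\sigma+\nu(1-q_\sigma)=t_\sigma(1-\nu q_\sigma)$ for every $\nu$. So~\eqref{e.third} reads
\[
\frac{1-\nu_1q_\sigma}{(1-q_\sigma)^{\nu_1}}=\frac{1-\nu_3q_\sigma}{(1-q_\sigma)^{\nu_3}}.
\]
If $\nu_1\notin\{0,1\}$, then the left side vanishes at $q_\sigma=1/\nu_1$ and the right
side does not; the same argument applies to $\nu_3$. Hence $\{\nu_1,\nu_3\}=\{0,1\}$.

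Exchanging $C$ and $C'$ if necessary, which swaps $d_1$ with $d_3$ and $d_2$ with $d_4$,
we may assume that $\nu_1=0$ and $\nu_3=1$. Then $E_3=E_1+w^\sigma$, and $E_2=E_4+w^\rho$
by~\eqref{e.four}. In other words $P_3=P_1/(1-q_\sigma)$ and $P_2=P_4/(1-q_\rho)$. Since
$t_k\bigl(1-1/(1-q_k)\bigr)=1$ for every positive integer $k$, the first equation
of~\eqref{e.four} becomes $P_1=P_4$.
\end{proof}

It remains to exclude the configuration of Assertion~\ref{as:3}. Because
of~\eqref{e.tele}, it is consistent with~\eqref{e.main} for as long as the four sides are
followed by legless vertices of the appropriate weights. We look at the place where this
stops.

\begin{proof}[Proof of Proposition~\ref{p.sides}]
Let $r\ge1$ be the largest integer such that, for each $j\in\{1,2,3,4\}$, the $r$ spine
vertices that come after $d_j$ all have weight $\tau(d_j)$ and no legs. The ends of a
spine have legs, so $i+r\le m-1$. Let $\tau_j$ now be the value of $\tau$ on the side of
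length $i+r$ that extends $d_j$. By the maximality of $r$,
\begin{equation}\label{e.stop}
(\tau_1,\tau_2,\tau_3,\tau_4)\ne(\sigma,\rho,\sigma,\rho).
\end{equation}

Put $\Lambda\coloneqq X^iY^{\ell_0}\prod_k\gamma_k^{n_k(d_1)}$, and consider the left side
of~\eqref{e.main} minus its right side. By Assertion~\ref{as:3} and~\eqref{e.tele}, the
sides $d_1$ and $d_3$, together with their extensions of length at most $i+r$, contribute
\[
\Lambda\Bigl(t_\sigma(1-\gamma_\sigma)\sum_{j=0}^{r-1}(XY^\sigma)^j
+(XY^\sigma)^r(t_{\tau_1}-\gamma_\sigma t_{\tau_3})\Bigr)
=\Lambda\Bigl(1+(XY^\sigma)^r(t_{\tau_1}-1-\gamma_\sigma t_{\tau_3})\Bigr).
\]
In the same way, $d_2$ and $d_4$ with their extensions of length at most $i+r$ contribute
\[
-\Lambda\Bigl(1+(XY^\rho)^r(t_{\tau_4}-1-\gamma_\rho t_{\tau_2})\Bigr).
\]
All other terms are divisible by $X^{i+r+1}$. We divide by $X^{i+r}$ and set $x=s$. As
$\Lambda/X^i$ takes the value $P_1\ne0$, we obtain
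\begin{equation}\label{e.last}
D(\tau_1,\tau_3,\sigma)=Y_0^{r(\rho-\sigma)}D(\tau_4,\tau_2,\rho),
\qquad\text{where}\qquad
D(a,b,k)\coloneqq t_a-1-\frac{t_b}{1-q_k}.
\end{equation}

As a rational function of $\xi$ over $\BQ(w)$, the expression $D(a,b,k)$ has no pole at
$\xi=1$. It vanishes there if and only if $w^kw^{-a}+w^{-b}=1+w^{-a}$, that is, if and
only if $a=b=k$. In that case it vanishes identically.

Now $Y_0$ has a pole at $\xi=1$ and $r(\rho-\sigma)>0$. So~\eqref{e.last} forces
$D(\tau_4,\tau_2,\rho)$ to vanish at $\xi=1$. Hence $\tau_2=\tau_4=\rho$ and
$D(\tau_4,\tau_2,\rho)=0$. By~\eqref{e.last} again $D(\tau_1,\tau_3,\sigma)=0$, so
$\tau_1=\tau_3=\sigma$. This contradicts~\eqref{e.stop}. The types of the sides therefore
agree at every length, which proves Proposition~\ref{p.sides}.
\end{proof}

\end{document}
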